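\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\H}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Derived equivalences for the Hecke algebras of type $G(r,p,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct derived equivalences between blocks of the cyclotomic Hecke
algebras of type $G(r,p,n)$ in every characteristic, including those dividing
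$p$, and prove the analogue of Donovan's conjecture for them. In characteristic
zero we show that the derived category of a block determines its defect. In
characteristic not dividing $p$, we classify the shift-stable components of type
$G(p,p,n)$, and so of type $D_n$, up to derived equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $p$ and $d$, put $r=pd$, and take an algebraically closed
field $K$. Given $q,x_1,\dots,x_d\in K^\times$ with $q\ne1$, the Ariki--Koike
algebra $\H_n$ is generated by $T_0,\dots,T_{n-1}$, subject to the braid
relations of type $B_n$ and to
$$
(T_0^p-x_1^p)\cdots(T_0^p-x_d^p)=0,\qquad (T_a+1)(T_a-q)=0\quad(1\le a<n).
$$
The elements $T_0^p$, $T_0^{-1}T_1T_0$, $T_1,\dots,T_{n-1}$ generate the Hecke
algebra $\H(r,p,n)$ of type $G(r,p,n)$ \cite{A2,BM}. For $r=p=2$ this is the
Iwahori--Hecke algebra of type $D_n$.

The simple $\H(r,p,n)$-modules were labelled by Genet and Jacon \cite{GJ} over
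$\mathbb C$. Hu \cite{Hu} labelled and counted them in all characteristics not
dividing $p$. His count is made of weight multiplicities for orbit Lie algebras,
and such multiplicities are invariant under Weyl groups. One is led to ask
whether this numerical symmetry comes from equivalences of categories, as in
Brou\'e's conjecture for finite groups.

For $p=1$ it does, by the theorem of Chuang and Rouquier \cite{CR}. The
accompanying finiteness theorem for Morita classes is due to Scopes \cite{Sc} and
Jost \cite{Jo} in type $A$, and to Amara-Omari--Schaps \cite{AS} and Webster
\cite{W1} for Ariki--Koike algebras; see also \cite{CT}. For $p>1$ the closest
results we know are the Morita reduction of Hu and Mathas \cite{HM1}, the graded
structure found in \cite{Ro,HMR}, and Ariki's study of tame blocks of classical
type \cite{A3}.

We prove four theorems. Theorem \ref{main1} gives the derived equivalences for
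all $G(r,p,n)$, with no condition on the characteristic. Theorem \ref{main2}
shows that, at a root of unity, the blocks of a given defect form finitely many
Morita classes. In the converse direction, Theorem \ref{main3} shows that in
characteristic zero the centre of a block of defect $f$ has Loewy length $f+1$.
So the defect is a derived invariant, even when $r,p,n$ and the parameters vary.
Theorem \ref{main4} treats the components of $\H(p,p,n)$ that contain the
multipartitions $(\lam,\dots,\lam)$. It classifies them up to derived
equivalence by one integer, and bounds the number of their Morita classes by a
Fuss--Catalan number. Outside this family our necessary and our sufficient
conditions differ, and we do not obtain a complete classification.

The equivalences are built from the complexes of \cite{CR}. The idea of passing
to a subalgebra by grading a tilting complex is due to Marcus \cite{Ma}, and the
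proof of Theorem \ref{main2} adapts the chamber argument of \cite{W1}. The proof
of Theorem \ref{main3} compares Schur elements with the cohomology of quiver
varieties. The link between centres and that cohomology comes from
\cite{SVV,W2}, though we do not use their theorems.

In what follows $\ell\ge0$ is the characteristic of $K$, and $p_\ell$ is the
largest power of $\ell$ dividing $p$, with $p_\ell=1$ if $\ell=0$. The group
$C=\{\eps\in K\mid\eps^p=1\}$ is cyclic of order $p/p_\ell$. We write
$e\in\{2,3,\dots,\infty\}$ for the multiplicative order of $q$, and
$Q_1,\dots,Q_r$ for the roots of $\prod_c(X^p-x_c^p)$, listed with multiplicity.

\section{Blocks and the shift action}

Grade $\H_n$ by $\Z/p$, with $\deg T_0=1$ and $\deg T_a=0$ for $a\ge1$. Each
$\eps\in C$ defines a shift automorphism $\sigma_\eps$, which acts in degree $t$
by $\eps^t$.

\begin{lem}\label{lm21}
Let $n\ge1$. Then $\H(r,p,n)$ is the degree zero part of $\H_n$, and its module
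category is equivalent to the category of $\Z/p$-graded $\H_n$-modules.
\end{lem}

\begin{proof}
The degree zero part is generated by $T_0^p$, $T_2,\dots,T_{n-1}$ and, if
$n\ge2$, the elements $t_j=T_0^{-j}T_1T_0^j$. The braid relation says that
$t_1t_0$ commutes with $T_0$. Hence $t_{j+1}t_j=t_1t_0$, and every $t_j$ lies in
$\H(r,p,n)$. As $T_0$ is a unit of degree one, taking the degree zero part of a
graded module is an equivalence.
\end{proof}

Let $I=\bigcup_cQ_cq^{\Z}$, viewed as a quiver with arrows $i\to qi$. It defines
a Kac--Moody algebra with simple roots $\alpha_i$, fundamental weights $\Lam_i$,
invariant form $(\ ,\ )$ and Weyl group $W$. Put $\Lam=\sum_c\Lam_{Q_c}$, and let
$V(\Lam)$ be the integrable simple module of highest weight $\Lam$. Let $P$ be
the set of $\beta$ such that $\Lam-\beta$ is a weight of $V(\Lam)$. The group $W$
acts on $P$ by $\Lam-u\cdot\beta=u(\Lam-\beta)$. The group $C$ acts on $I$ by
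multiplication and fixes $\Lam$, so it acts on $P$ and $W$. We write $C_\beta$
for the stabilizer of $\beta$.

The Jucys--Murphy elements $L_1=T_0$, $L_{a+1}=q^{-1}T_aL_aT_a$ commute and have
degree one. For $\bi\in I^n$, let $e(\bi)$ be the idempotent of
$K[L_1,\dots,L_n]$ for the eigenvalues $\bi$. Let $e_\beta$ be the sum of the
$e(\bi)$ with $\sum_a\alpha_{i_a}=\beta$, and put $\H_\beta=e_\beta\H_n$. By
\cite{A1,AM,DM,LM}, the algebra $\H_\beta$ is non-zero exactly when $\beta\in P$.
In that case it is a block, and it has $\dim V(\Lam)_{\Lam-\beta}$ simple modules.

The \emph{defect} of $\beta\in P$, called the weight in \cite{F}, is
$$
\df\beta=(\Lam,\beta)-\tfrac12(\beta,\beta).
$$
It is invariant under $W$ and $C$. It is a sum over the components of $I$, and
each summand is non-negative and $W$-invariant. For a real root $\alpha$,
\begin{equation}\label{eqdef}
\df(\beta-\alpha)=\df\beta-(\Lam-\beta,\alpha)-1 .
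\end{equation}

Every idempotent of $K[L_1,\dots,L_n]$ has degree zero modulo $p_\ell$. Indeed,
it equals its own $p_\ell$-th power, and this power map is additive. Also
$\sigma_\eps(e(\bi))=e(\eps^{-1}\bi)$. So for $\beta\ne0$ the sum $e_{[\beta]}$ of
the $e_\gamma$ with $\gamma\in C\beta$ lies in $\H(r,p,n)$. We call
$$
B_\beta=e_{[\beta]}\H(r,p,n)
$$
a \emph{component} of $\H(r,p,n)$. Each block of $\H(r,p,n)$ is a summand of one
component $B_\beta$, and its defect is defined to be $\df\beta$. An equivalence
between two components, derived or Morita, matches their blocks.

Let $G\le C_\beta$ and $m=p_\ell|G|$. A $\Z/m$-grading on a vector space amounts
to a $\Z/p_\ell$-grading together with a degree preserving action of $G$. In
particular $\H_\beta$ is $\Z/m$-graded. Let $\cC(\beta,G)$ be its category of
finite dimensional $\Z/m$-graded modules.

\begin{lem}\label{lm22}
For $0\ne\beta\in P$, the category of finite dimensional $B_\beta$-modules is
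equivalent to $\cC(\beta,C_\beta)$.
\end{lem}

\begin{proof}
By Lemma \ref{lm21}, $B_\beta$-modules are the same as $\Z/p_\ell$-graded modules
over $(e_{[\beta]}\H_n)\rtimes C$. In this algebra the idempotent $e_\beta$ has
degree zero and generates the unit ideal. Its corner algebra is
$\H_\beta\rtimes C_\beta$.
\end{proof}

Let $G\le C$ with $q\notin G$. Then no two vertices of a $G$-orbit $J\subset I$
are adjacent, so $s_J=\prod_{j\in J}s_j$ is a well defined element of the fixed
subgroup $W^G$. We record a standard argument, which goes back to Steinberg.

\begin{lem}\label{lm23}
Let $\beta\in P$ and $G\le C_\beta$.

1) If $q\in G$, then $\Lam-\beta$ is dominant.

2) If $q\notin G$, then $\Lam-\beta$ is $W^G$-conjugate to a dominant weight, and
every element of $W^G$ is a product of elements $s_J$ whose lengths add.
\end{lem}

\begin{proof}
If $q\in G$, then $(\Lam-\beta,\alpha_i)$ is constant on each cycle of $I$. Its
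sum over the cycle is the level of $\Lam$ on that cycle, which is positive.

Suppose $q\notin G$. If $(\Lam-\beta,\alpha_i)<0$, then $s_{Gi}\cdot\beta$ is
fixed by $G$ and has smaller height than $\beta$, so induction applies. If
$u\in W^G$ and $u\alpha_i<0$, then $u\alpha_j<0$ for all $j\in Gi$. Hence
$l(us_{Gi})=l(u)-|G|$, and the last claim follows by induction on $l(u)$.
\end{proof}

\section{Rickard complexes and their gradings}

Write $F_i$ for $i$-induction and $E_i$ for its right adjoint, $i$-restriction.
Let $\beta\in P$ have height $n$, and suppose that
$t=(\Lam-\beta,\alpha_i)\ge0$. Put $\gamma=s_i\cdot\beta=\beta+t\alpha_i$.

Let $f_{a,b}$ be the idempotent on which $L_a,\dots,L_b$ all have eigenvalue $i$.
Put $x_{a,b}=\sum T_w$ and $y_{a,b}=\sum(-q)^{-l(w)}T_w$, where $w$ runs over the
permutations of $\{a,\dots,b\}$. All three elements are $1$ if $a>b$. The Rickard
complex $\Theta_i$ of \cite[\S6.1]{CR} has the terms
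$$
\Theta_i^{-k}=e_\gamma\H_{n+t}\,f_{a,n+t}\,y_{a,n+t}
\otimes_{\H_{n-k}}x_{a,n}\,f_{a,n}\,\H_ne_\beta ,
\qquad a=n-k+1,
$$
for $0\le k\le n$. Its differential comes from the counit $F_iE_i\to1$, that is,
from the natural map
$\H_{n+t}\otimes_{\H_{n-k}}\H_n\to\H_{n+t}\otimes_{\H_{n-k+1}}\H_n$.

\begin{lem}[{\cite[Theorem 6.4 and \S7.2]{CR}}]\label{lm31}
The terms of $\Theta_i$ define exact functors, and $\Theta_i$ induces an
equivalence $D^b(\H_\beta)\to D^b(\H_\gamma)$.
\end{lem}

All elements in the displayed formula have degree zero modulo $p_\ell$. Thus
$\Theta_i$ is a complex of $\Z/p_\ell$-graded bimodules. Applying $\sigma_\eps$
to both tensor factors carries $\Theta_i$ to $\Theta_{\eps^{-1}i}$. If
$\beta-\alpha_i\notin P$, then $E_i$ vanishes on $\H_\beta$-modules, and
$\Theta_i$ has a single term.

The next lemma is the easy case of the braid relations; compare \cite{CK}.

\begin{lem}\label{lm32}
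If $i\ne j$ are not adjacent, then $\Theta_i\Theta_j\cong\Theta_j\Theta_i$ as
complexes of ungraded bimodules.
\end{lem}

\begin{proof}
Identify the blocks with cyclotomic quiver Hecke algebras \cite{BK1,Ro}. The
crossing of an $i$-strand and a $j$-strand is an isomorphism
$\psi\colon F_iF_j\to F_jF_i$. It commutes with dots and with crossings of equal
colours. Hence it is compatible with the Hecke algebra actions on the powers of
$F_i$ and of $F_j$. The maps $F_jE_i\to E_iF_j$ and $F_iE_j\to E_jF_i$ obtained
from $\psi$ and $\psi^{-1}$ by adjunction are isomorphisms \cite[\S5]{KK}, and so
is the transpose of $\psi$.

These maps and their inverses give an isomorphism $XY\to YX$ for every word $X$
in $E_i,F_i$ and every word $Y$ in $E_j,F_j$. Being defined by adjunction, the
isomorphisms commute with both counits and with the Hecke algebra actions on the
powers of $E_i$ and $E_j$. The terms and differentials of the two Rickard
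complexes are defined by these actions and counits. So the two double complexes
are isomorphic after their directions are exchanged.
\end{proof}

\begin{prop}\label{prop33}
Let $\beta\in P$ and $G\le C_\beta$, with $q\notin G$. Let $J\subset I$ be a
$G$-orbit. Then
$$
D^b\bigl(\cC(\beta,G)\bigr)\simeq D^b\bigl(\cC(s_J\cdot\beta,G)\bigr).
$$
If $(\Lam-\beta,\alpha_j)\ge0$ and $\beta-\alpha_j\notin P$ for $j\in J$, then
$\cC(\beta,G)\simeq\cC(s_J\cdot\beta,G)$.
\end{prop}

\begin{proof}
Put $\gamma=s_J\cdot\beta$ and $g=|G|$. Exchanging $\beta$ and $\gamma$ if
necessary, we may assume that $(\Lam-\beta,\alpha_j)\ge0$ for $j\in J$. Let
$\Theta$ be the tensor product of the $\Theta_j$, $j\in J$, in some order. It is a
two-sided tilting complex of $\Z/p_\ell$-graded
$(\H_\gamma,\H_\beta)$-bimodules. Its endomorphism ring in the derived category
of ungraded bimodules is therefore the local ring $Z(\H_\beta)$.

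Let $\sigma$ be the shift by a generator of $G$, and let $\Theta^\sigma$ be the
twist of $\Theta$ by $\sigma$ on both sides. Twisting permutes the factors, so
Lemma \ref{lm32} gives an ungraded isomorphism
$\phi\colon\Theta\to\Theta^\sigma$. Split $\phi=\sum\phi_t$ and
$\phi^{-1}=\sum\phi'_t$ into homogeneous parts. Then $\sum_t\phi'_{-t}\phi_t=1$,
so one summand is a unit. Hence $\Theta^\sigma\cong\Theta\langle t\rangle$ in the
graded derived category, for some $t\in\Z/p_\ell$. Iterating gives
$\Theta\cong\Theta\langle gt\rangle$. As $g$ is prime to $p_\ell$, we get
$\Theta\cong\Theta\langle t\rangle\cong\Theta^\sigma$.

Graded bimodules form the module category of a finite dimensional algebra. Let
$X$ be the minimal projective resolution of $\Theta$ in this category. By its
uniqueness there is a degree preserving linear chain automorphism $\theta$ of $X$
with $\theta(axb)=\sigma(a)\theta(x)\sigma(b)$.

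Now $\theta^g$ is a bimodule automorphism. After rescaling $\theta$ we can write
$\theta^g=1+\nu$, where some power of $\nu$ is null-homotopic. By minimality a
null-homotopic map sends each term into its radical, so $\nu$ is nilpotent on
each term. Since $g$ is invertible in $K$, the binomial series defines a bimodule
automorphism $(1+\nu)^{-1/g}$ of $X$, which commutes with $\theta$. Replace
$\theta$ by $\theta(1+\nu)^{-1/g}$. Then $\theta^g=1$, and $X$ becomes a complex
of $\Z/p_\ell g$-graded bimodules.

The functors $X\otimes_{\H_\beta}-$ and $\Hom_{\H_\gamma}(X,-)$ are thus an
adjoint pair between the derived categories of graded modules. By Lemma
\ref{lm31}, their unit and counit are isomorphisms once the grading is forgotten.
So they are isomorphisms. For the same reason both functors preserve complexes
with finite dimensional total cohomology. This proves the first claim.

Under the hypothesis of the second claim each factor of $\Theta$ has a single
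term, because $P$ is $W$-stable and $s_{j'}\alpha_j=\alpha_j$ for distinct
$j,j'\in J$. So $\Theta$ is a Morita bimodule, and both functors send modules to
modules.
\end{proof}

\section{Derived equivalences and Morita classes}

We can now state our two existence theorems. Neither needs an assumption on
$\ell$.

\begin{thm}\label{main1}
Let $\beta,\gamma$ be non-zero elements of $P$. If they lie in the same $W$-orbit
and $C_\beta=C_\gamma$, then $B_\beta$ and $B_\gamma$ are derived equivalent.
\end{thm}

\begin{thm}\label{main2}
Fix $K,r,p$ and the parameters, with $e<\infty$, and let $f\ge0$. The blocks of
defect $f$ of the algebras $\H(r,p,n)$, $n\ge1$, lie in finitely many Morita
equivalence classes.
\end{thm}

The condition on stabilizers in Theorem \ref{main1} cannot be dropped. Take
$r=p=2$, $x_1=1$ and $q=-1$, so that $I=\{1,-1\}$, and let
$\beta=\alpha_1+\alpha_{-1}$. Then $B_\beta\cong K[x,y]/(x^2,y^2)$ has one simple
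module. The element $s_1\cdot\beta$ has trivial stabilizer, and
$B_{s_1\cdot\beta}$ has two.

\medskip\noindent
{\bf Proof of Theorem \ref{main1}.}
Put $G=C_\beta$. The $W$-orbit contains a unique $\beta_0$ with $\Lam-\beta_0$
dominant. If $q\in G$, then $\beta=\beta_0=\gamma$ by Lemma \ref{lm23}. Otherwise
Lemma \ref{lm23} and Proposition \ref{prop33} give
$$
D^b\bigl(\cC(\beta,G)\bigr)\simeq D^b\bigl(\cC(\beta_0,G)\bigr)
\simeq D^b\bigl(\cC(\gamma,G)\bigr).
$$
We keep the same group $G$ at each step, even where the stabilizer is larger.
Now apply Lemma \ref{lm22} at the two ends. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{main2}.}
On each cycle of $I$ there are finitely many dominant weights of the given level,
modulo the null root. Adding the null root to $\beta$ raises the defect by that
level. So $P$ has finitely many $W$-orbits of defect $f$.

Fix $\beta_0\in P$ of defect $f$ with $\mu=\Lam-\beta_0$ dominant, and fix
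$G\le C_{\beta_0}$ with $q\notin G$. By Lemmas \ref{lm22} and \ref{lm23}, it is
enough to show that the categories $\cC(u\cdot\beta_0,G)$, $u\in W^G$, lie in
finitely many equivalence classes. Let
$$
N=\{\alpha\text{ a real root}\mid(\mu,\alpha)>0,\ \beta_0-\alpha\in P\}.
$$
By \eqref{eqdef} we have $0<(\mu,\alpha)<f$ for $\alpha\in N$. Since $\mu$ has
positive level on each cycle, $N$ is finite. We claim that $\cC(u\cdot\beta_0,G)$
depends only on the set $\{\alpha\in N\mid u\alpha<0\}$.

Suppose that $u$ and $u'$ give the same set. Write
$u'u^{-1}=s_{J_k}\cdots s_{J_1}$ with lengths adding. Consider the step from
$v=s_{J_{a-1}}\cdots s_{J_1}u$ to $s_{J_a}v$. Let $j\in J_a$ and
$\alpha=v^{-1}\alpha_j$. Since the expression is reduced, $u\alpha$ and $u'\alpha$
have opposite signs. Hence neither $\alpha$ nor $-\alpha$ lies in $N$.

If $(\mu,\alpha)=0$, the step fixes $v\cdot\beta_0$. If $(\mu,\alpha)>0$, then
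$v\cdot\beta_0-\alpha_j\notin P$, and the second part of Proposition \ref{prop33}
applies. If $(\mu,\alpha)<0$, it applies to the reverse step. This proves the
claim, so there are at most $2^{|N|}$ classes. \qed

\section{Derived invariants}

Our other two theorems go in the converse direction.

\begin{thm}\label{main3}
Suppose that $\ell=0$. If $b$ is a block of $\H(r,p,n)$ of defect $f$, then
$$
(\rad Z(b))^{f}\ne0,\qquad(\rad Z(b))^{f+1}=0 .
$$
Consequently two derived equivalent blocks have the same defect, whatever the
values of $r,p,n$ and of the parameters for each of them.
\end{thm}

For the last theorem take $r=p$ and $x_1=1$. Assume that $e<\infty$ and that $p$
is invertible in $K$. Let $e'=e/\gcd(e,p)$, which is the order of $q^p$. For a
non-empty partition $\lam$, let $B(\lam)$ be the component of $\H(p,p,p|\lam|)$
containing the multipartition $(\lam,\dots,\lam)$. Let $w(\lam)$ be the
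$e'$-weight of $\lam$, with $w(\lam)=|\lam|$ if $e'=1$.

\begin{thm}\label{main4}
Under these assumptions the following hold.

1) The algebras $B(\lam)$ are exactly the components $B_\beta$ with $C_\beta=C$.
The defect of $B(\lam)$ is $p\,w(\lam)$.

2) $B(\lam)$ and $B(\mu)$ are derived equivalent if and only if $w(\lam)=w(\mu)$.

3) For $w\ge1$, the algebras $B(\lam)$ with $w(\lam)=w$ lie in at most
$\frac1{e'}\binom{ew}{e'-1}$ Morita equivalence classes.
\end{thm}

The lower bound in Theorem \ref{main3} comes from the central element
$L_1\cdots L_n$. It has a single eigenvalue on $\H_\beta$. Let $z\in\H_\beta$ be
the unipotent element obtained on dividing by that eigenvalue.

\begin{prop}\label{prop53}
If $\ell=0$ and $f=\df\beta$, then $(z-1)^f\ne0$ in $\H_\beta$.
\end{prop}

\begin{proof}
Choose integers $u_1,\dots,u_r$, any two of which differ by more than $2n$. A node
$(a,b,c)$ of an $r$-multipartition has residue $Q_cq^{b-a}$, and we give it the
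\emph{content} $u_c+b-a$. Let $\cP_\beta$ be the set of multipartitions whose
residues have the multiplicities prescribed by $\beta$.

Let $\mathcal F_k$ be the space of functions $\cP_\beta\to K$ given by polynomials
of degree at most $k$ in the contents, symmetric in the nodes of each residue. Put
$\mathcal F_{-1}=0$. Let $\omega\in\mathcal F_1$ be the sum of all contents, and
let $s$ be the number of simple $\H_\beta$-modules. We first show that
\begin{equation}\label{eqgeom}
\mathcal F_{f-1}\text{ has codimension $s$ in }K^{\cP_\beta},
\qquad\omega^f\notin\mathcal F_{f-1}.
\end{equation}

Let $M$ be the complex Nakajima quiver variety for $(I,\beta,\Lam)$, with
tautological bundles $\mathcal V_i$. We use three known facts, with coefficients
in $K$.
\begin{enumerate}
\item[(a)] $M$ is smooth and has no odd cohomology. It retracts onto a projective
subvariety of pure dimension $f$, on which $\bigotimes_i\det\mathcal V_i$ or its
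inverse is ample. Moreover $\dim H^{2f}(M)=\dim V(\Lam)_{\Lam-\beta}=s$
\cite{N1,N2}.
\item[(b)] The Chern classes of the $\mathcal V_i$ generate $H^*(M)$ \cite{MN}.
\item[(c)] Let $\mathbb C^\times$ scale the arrows and the reversed arrows with
opposite unit weights, and act on the framing through $u_1,\dots,u_r$. Its fixed
points are indexed by $\cP_\beta$. With suitable signs, its weights on
$\mathcal V_i$ are the contents of the nodes of residue $i$. This is the
description in \cite[\S2]{NY} for framed sheaves on the plane, restricted to the
subvariety $M$.
\end{enumerate}
By (a), the equivariant cohomology of $M$ is free over that of a point. By (b), it
is generated over that ring by the equivariant Chern classes. The localization
theorem and (c) now give $\bigcup_k\mathcal F_k=K^{\cP_\beta}$ and a ring
isomorphism $\bigoplus_k\mathcal F_k/\mathcal F_{k-1}\cong\bigoplus_kH^{2k}(M)$,
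under which $\omega$ goes to $\sum_ic_1(\mathcal V_i)$. So \eqref{eqgeom} follows
from (a).

Next let $\cO=K[[h]]$. Let $\widehat\H$ be the Ariki--Koike algebra over $\cO$
with parameters $\hat q=q\exp(h)$ and $\widehat Q_c=Q_c\exp(u_ch)$. Its generic
fibre is split semisimple, with irreducible characters $\chi_\lam$. It has a trace
$\tau\colon\widehat\H\to\cO$ of the form $\tau=\sum_\lam\chi_\lam/s_\lam$
\cite{MM}. By \cite{CJ1}, the Schur element $s_\lam$ is a unit times a product of
factors $\hat q^k\widehat Q_c\widehat Q_{c'}^{-1}-1$, where $k$ is a generalized
hook length. By our choice of the $u_c$, each factor has valuation $0$ or $1$. For
$\lam\in\cP_\beta$, exactly $f$ of them vanish at $h=0$ \cite{CJ2}. Thus
$s_\lam=\bar s_\lam h^f+O(h^{f+1})$ with $\bar s_\lam\in K^\times$.

Let $\pi\in\widehat\H$ be an idempotent lifting a primitive idempotent of
$\H_\beta$. Define a linear form on $K^{\cP_\beta}$ by
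$$
\varphi_\pi(g)=\sum_{\lam\in\cP_\beta}\chi_\lam(\pi)\,g(\lam)/\bar s_\lam .
$$
The integers $\chi_\lam(\pi)$ form a column of the decomposition matrix, which is
unitriangular. So the forms $\varphi_\pi$ span a space of dimension $s$.

Let $g\in\mathcal F_k$ be given by a homogeneous polynomial of degree $k$. Lift
each $e(\bi)$ to $\cO[L_1,\dots,L_n]$. On this lift the series $\log(L_a/i_a)$
converges. Substitute these logarithms for the contents in $g$, according to their
residues, and sum over $\bi$. We obtain $\hat g\in\widehat\H$. In a seminormal
basis the logarithms act by $h$ times the contents. So $\hat g$ acts on the
representation labelled by $\lam\in\cP_\beta$ as the scalar $h^kg(\lam)$.
Therefore
$$
\tau(\hat g\pi)=h^{k-f}\bigl(\varphi_\pi(g)+O(h)\bigr).
$$
The left side lies in $\cO$, so $\varphi_\pi(g)=0$ when $k<f$.

By the dimension count in \eqref{eqgeom}, the forms $\varphi_\pi$ span the whole
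annihilator of $\mathcal F_{f-1}$. Hence $\varphi_\pi(\omega^f)\ne0$ for some
$\pi$. Then $\tau(\hat\omega^f\pi)$ is a unit, and so
$\hat\omega^f\notin h\widehat\H$. The reduction of $\hat\omega$ is $\log z$, which
is a unit multiple of $z-1$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{main3}.}
Let $b$ be a summand of $B_\beta$, and put $G=C_\beta$. By Lemma \ref{lm22} we may
replace $B_\beta$ by $A=\H_\beta\rtimes G$.

Each element of $G$ multiplies $z$ by a scalar, and the scalar is $1$ because $z$
is unipotent. So $z-1\in\rad Z(A)$. The character group of $G$ acts on $A$ and
fixes $z$. It permutes the blocks of $A$ transitively, because its invariants in
$Z(A)$ form the local ring $Z(\H_\beta)^G$. By Proposition \ref{prop53},
$(z-1)^f$ is therefore non-zero in every block.

For the upper bound we use the $\Z$-grading that $\H_\beta$ carries as a quiver
Hecke algebra \cite{BK1}. The generators can be chosen so that $G$ fixes the dots
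and crossings and permutes the $e(\bi)$ \cite{Ro}. So $A$ is $\Z$-graded, with $G$
in degree zero.

Let $Y$ be the sum of the graded projective covers of the self-dual simple
$\H_\beta$-modules. Since $\ell=0$, the algebra $\End(Y)$ is non-negatively graded
and semisimple in degree zero \cite{BK2}. It has a symmetrizing form of degree
$-2f$ \cite{HM2}, so it vanishes above degree $2f$. When $I$ is disconnected,
these statements follow by taking tensor products. Twisting by $G$ preserves the
graded module $Y$ up to isomorphism. So $\End_A(A\otimes_{\H_\beta}Y)$ is a
crossed product of $\End(Y)$ with $G$. It lives in degrees $0,\dots,2f$ and is
semisimple in degree zero. Its centre is $Z(A)$, and hence $\rad Z(A)$ lives in
degrees $1,\dots,2f$.

Only even degrees occur. Let $\rho(\bi)$ be the number of pairs $a<a'$ with
$i_{a'}=qi_a$. A check on the generators shows that all degrees in
$e(\bj)\H_\beta e(\bi)$ are congruent to $\rho(\bi)+\rho(\bj)$ modulo $2$. As
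$\rho$ is $G$-invariant, each $e(\bi)Ae(\bi)$ lives in even degrees, and $Z(A)$
lies in the sum of these spaces. Thus $(\rad Z(A))^{f+1}=0$. The last assertion
holds because derived equivalent algebras have isomorphic centres. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{main4}.}
Put $g=\gcd(e,p)$ and $\delta=\sum_{i\in I}\alpha_i$. Here $I=Cq^\Z$ consists of
$p/g$ cycles of length $e$, and $\Lam=\sum_{i\in C}\Lam_i$ has level $g$ on each.
The map $i\mapsto i^p$ identifies $I/C$ with a cycle of length $e'$. The $C$-fixed
elements $\beta$ of the root lattice are the pull-backs of the elements
$\bar\beta$ of the root lattice of $I/C$. The multipartition $(\lam,\dots,\lam)$
corresponds to the pull-back of the residue vector of $\lam$ modulo $e'$.

1) If $e'=1$, the $C$-fixed elements of $P$ are the $w\delta$ with $w\ge0$, and the
claim is clear. Let $e'\ge2$, and let $\bar\Lam$ be the fundamental weight of
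$I/C$ at the vertex $C$. Then
$(\Lam-\beta,\alpha_i)=(\bar\Lam-\bar\beta,\alpha_{Ci})$. So the elements $s_J$ act
on the $C$-fixed $\beta$ as the simple reflections of $I/C$ act on $\bar\beta$.

Since $\bar\Lam$ has level one, each orbit contains a unique element $w\delta$
with $w\in\Z$. The orbit lies in $P$ exactly when $w\ge0$. This is also the
condition for $\bar\beta$ to be the residue vector of a partition, whose
$e'$-weight is then $w$. Finally $\df(w\delta)=pw$.

2) Equal weights give a derived equivalence, by 1) and Theorem \ref{main1}. For
the converse, note that $B(\lam)$ is derived equivalent to
$\H_{w\delta}\rtimes C$, where $w=w(\lam)$. This algebra is semisimple exactly
when $w=0$, since an Ariki--Koike block is simple exactly when its defect is zero
\cite{F}. It remains to show that its number of simple modules increases strictly
with $w\ge1$.

By Clifford theory this number is
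$$
\frac1p\sum_{\eps,\eta\in C}N_{\langle\eps,\eta\rangle}(w),
$$
where $N_G(w)$ is the number of simple $\H_{w\delta}$-modules fixed by $G$. Under
Ariki's identification of the Grothendieck groups with $V(\Lam)$, a generator of
$G$ fixes the highest weight vector and permutes the Chevalley generators. So
$N_G(w)$ is the trace of a diagram automorphism on $V(\Lam)_{\Lam-w\delta}$.

These traces are given by the twining character formula \cite{FSS}, whose crystal
form is used in \cite[\S5]{Hu}. If $q\in G$, the trace is zero for $w\ge1$. If
$q\notin G$, it is the corresponding weight multiplicity for the quiver $I/G$.
That is a product, over the cycles of $I/G$, of numbers
$a_w=\dim V(\Lam')_{\Lam'-w\delta'}$, where $\Lam'$ has positive level and
$\delta'$ is the null root of the cycle.

The space $\bigoplus_wV(\Lam')_{\Lam'-w\delta'}$ is free over the negative half of
the homogeneous Heisenberg subalgebra \cite[Lemma 9.13]{Kac}. Hence
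$(1-t)\sum_wa_wt^w$ is the product of $\prod_{k\ge2}(1-t^k)^{-1}$ and a series
with non-negative coefficients and constant term $1$. So $a_{w+1}>a_w\ge1$ for
$w\ge1$. Thus every $N_G(w)$ is non-decreasing for $w\ge1$, and $N_{\{1\}}(w)$ is
strictly increasing.

3) We may assume $e'\ge2$. The components of weight $w$ are indexed by the
$e'$-cores, and each cycle of $I$ contributes $gw$ to their defect. Suppose that
$k=(\Lam-\beta,\alpha_j)\ge gw$. Applying \eqref{eqdef} on the cycle of $j$ gives
$\beta-\alpha_j\notin P$. By Proposition \ref{prop33}, $B_\beta$ and
$B_{s_{Cj}\cdot\beta}$ are then Morita equivalent.

On cores, this step adds all $k$ addable nodes of one residue. Richards \cite{Ri}
showed that the steps with $k\ge v$ generate an equivalence relation on the
$e'$-cores with $\frac1{e'}\binom{e'v}{e'-1}$ classes. Take $v=gw$, so that
$e'v=ew$. \qed

\end{document}
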